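\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}

\title[]{The tropical positive semidefinite cone as an orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yu's description of the valuations of positive semidefinite matrices over real Puiseux series. After one linear change of coordinates, the defining inequalities, the generators, and the condition on the tropical determinant all describe the same orthant. Each point of the orthant lifts because real matrices near the identity have positive principal minors, so no estimate is needed. The same coordinates give the descriptions by subdivisions and by tropical rank one matrices.
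\end{abstract}

\medskip

\section{Introduction}

Write $R=\bigcup_{m\geq 1}\RR((t^{1/m}))$ for the field of real Puiseux series. The valuation $\val(a)\in\QQ$ of a non-zero series $a$ is its smallest exponent, and $a$ is positive when the coefficient of $t^{\val(a)}$ is positive. In particular, $0<a\leq b$ implies $\val(a)\geq\val(b)$. A symmetric matrix over $R$ is {\em positive semidefinite} (PSD) if none of its principal minors is negative. We denote by $\Sigma_n^*$ the set of $n\times n$ PSD matrices whose entries are all non-zero. Taking valuations entry by entry gives the set of {\em tropical PSD matrices}
$$
\trop(\Sigma_n^*)=\{\val(\alpha):\alpha\in\Sigma_n^*\}.
$$

This set was determined by Yu \cite{Yu}. The proof there removes the cycles of an optimal permutation one at a time, passes to principal submatrices, and puts the coefficient $n!$ on the diagonal of a lift so that one term outweighs the rest in each minor. For extensions to spectrahedra and to signed valuations, see \cite{AGS,AAGS}. In that line of work the lift rests on a sufficient condition for positivity, such as $\alpha_{ii}>0$ and $\alpha_{ii}\alpha_{jj}\geq(n-1)^2\alpha_{ij}^2$ for $i\neq j$. This condition is verified by rescaling to a diagonally dominant matrix or by splitting into $2\times2$ blocks, and then passing from quadratic forms back to minors. One can also lift the tropical factorizations of Cartwright and Chan \cite{CC}; compare \cite{AAGS}.

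These arguments are already short, and our gain is in the number of ingredients. The proof below has no cycle decomposition, no count of terms, and no test for positivity other than the definition. About the ordinary determinant it uses only that it is a polynomial, linear in each row and column, and equal to $1$ at the identity.

\section{Inequalities and generators for $\trop(\Sigma_n^*)$}

For $i\neq j$, let $e_{ij}$ be the symmetric $0/1$ matrix supported on the positions $(i,j)$ and $(j,i)$. Let $e_{ii}$ be the $0/1$ matrix supported on $(i,i)$, and put $g_i=2e_{ii}+\sum_{j\neq i}e_{ij}$. The {\em tropical determinant} of $[a_{ij}]$ is the minimum of $\sum_i a_{i\sigma(i)}$ over all permutations $\sigma$ of $\{1,\dots,n\}$.

To a symmetric matrix $A=[a_{ij}]$ over $\QQ$ we attach the numbers
$$
u_i=\tfrac12 a_{ii},\qquad w_{ij}=a_{ij}-u_i-u_j .
$$
The matrix $W=[w_{ij}]$ is symmetric with zero diagonal, and $W\geq0$ will mean that all of its entries are non-negative. This normalization was used in \cite{CC} to study symmetric Barvinok rank.

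\begin{theorem}[\cite{Yu}]
\label{thm:main}
For a symmetric $n\times n$ matrix $A$ over $\QQ$, the following are equivalent.
\begin{enumerate}
\item[(a)] $A\in\trop(\Sigma_n^*)$.
\item[(b)] The identity permutation attains the minimum in the tropical determinant of $A$.
\item[(c)] $a_{ii}+a_{jj}\leq 2a_{ij}$ whenever $i\neq j$.
\item[(d)] $A$ is a linear combination of the $g_i$ plus a non-negative combination of the $e_{ij}$ with $i\neq j$.
\end{enumerate}
Hence $\trop(\Sigma_n^*)$ is a closed polyhedral cone, with lineality space spanned by the $g_i$ and with rays $e_{ij}$, $i\neq j$.
\end{theorem}

\begin{proof}
We show that each condition says $W\geq0$. For (c) this is the definition of $W$. For (d) and (b) it is read off from the identities
$$
A=\sum_i u_i g_i+\sum_{i<j}w_{ij}e_{ij},
\qquad
\sum_i a_{i\sigma(i)}=\sum_i a_{ii}+\sum_i w_{i\sigma(i)} .
$$
The first expands $A$ in a basis of the symmetric matrices, in which (d) describes $\QQ^n$ times an orthant. In the second, the last sum is non-negative if $W\geq0$, and it equals $2w_{ij}$ for the transposition $(i\,j)$.

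Multiplying row $i$ and column $i$ of a matrix over $R$ by $t^{u_i}$, for each $i$, preserves the signs of the principal minors. So (a) holds if and only if $W=\val(\beta)$ for some $\beta\in\Sigma_n^*$. Given such a $\beta$, the inequality $\beta_{ij}^2\leq\beta_{ii}\beta_{jj}$ yields $w_{ij}\geq0$. Conversely, if $W\geq0$, take a real number $\varepsilon>0$ and put
$$
\beta=I+\varepsilon\,[\,t^{w_{ij}}\,],
$$
so that $\val(\beta)=W$. No negative power of $t$ occurs, so a principal minor of $\beta$ is positive as soon as its constant term is. That constant term is a real polynomial in $\varepsilon$ with value $1$ at $\varepsilon=0$. Thus $\beta\in\Sigma_n^*$ for small $\varepsilon$.
\end{proof}

The lift has all principal minors strictly positive, and the argument is unchanged if signs are attached symmetrically to the off-diagonal entries. This recovers the remarks in \cite{Yu} on lifting to the interior of the PSD cone with any off-diagonal sign pattern.

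The idea of favoring the diagonal is from \cite{Yu}, the rescaling by $t^{u_i}$ is the one used for diagonal dominance in \cite{AGS}, and taking constant terms is the usual passage to the residue field. What we add is that, once the diagonal is normalized, (b) and (d) need no separate arguments and continuity replaces every bound. The real fact behind the last step is that each graph is the off-diagonal support of a real PSD matrix with positive diagonal. The theorem contains this fact: set $w_{ij}=0$ on the edges and $w_{ij}=1$ on the non-edges, lift, and take constant terms.

Even the parameter $\varepsilon$ can be removed, at the price of the Cauchy--Binet formula. For $W\geq0$, run the Cholesky recursion with all pivots equal to $1$. That is, fill in a lower triangular matrix $L$ column by column, with $\ell_{ii}=1$ and
$$
\ell_{ij}=t^{w_{ij}}-\sum_{k<j}\ell_{ik}\ell_{jk}\qquad\text{for } j<i.
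$$
The off-diagonal entries of $LL^T$ are then $t^{w_{ij}}$. There is no division, so no negative power of $t$ occurs, and each diagonal entry $1+\sum_{k<i}\ell_{ik}^2$ has valuation $0$. The principal minors of $LL^T$ are sums of squares. Hence $W$ has a PSD lift with integer coefficients and determinant $1$.

\section{Height functions and subdivisions of $2\Delta_{n-1}$}

Let $2\Delta_{n-1}\subset\RR^n$ be the simplex with vertices $2e_1,\dots,2e_n$. Its lattice points $e_i+e_j$ are the exponents of a quadratic form, and a symmetric matrix $A$ assigns them the heights $a_{ij}$. The lower hull of the lifted points projects to a subdivision of the simplex, which is {\em trivial} when it has only one maximal cell.

\begin{theorem}[\cite{Yu}]
A symmetric matrix is tropical PSD exactly when its subdivision of $2\Delta_{n-1}$ is trivial.
\end{theorem}

\begin{proof}
The subdivision is trivial when the lower hull is the graph of a single affine function. Such a function takes the value $a_{ii}$ at the vertex $2e_i$, so it must be $p\mapsto\sum_i u_ip_i$. The lift of $e_i+e_j$ lies at signed height $w_{ij}$ above the graph of this function. So the graph is the lower hull if and only if $W\geq0$.
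\end{proof}

\section{Rank one summands and tropical Gram matrices}

Write $\oplus$ for minimum and $\odot$ for addition, extended to matrices in the usual way. The symmetric matrices of tropical rank one are those of the form $v\odot v^T=[v_i+v_j]$, that is, those with $W=0$. They are closed under tropical scaling, so their tropical convex hull consists of their finite tropical sums. Collecting the vectors $v$ as columns of a matrix $B$, we see that these sums are the products $B\odot B^T$.

\begin{theorem}[\cite{CC,Yu}]
A symmetric matrix is tropical PSD exactly when it equals $B\odot B^T$ for some $B$. Equivalently, $\trop(\Sigma_n^*)$ is the tropical convex hull of the symmetric tropical rank one matrices.
\end{theorem}

\begin{proof}
Suppose $A=B\odot B^T$. Given $i$ and $j$, choose $k$ with $a_{ij}=b_{ik}+b_{jk}$. Then $a_{ii}+a_{jj}\leq2b_{ik}+2b_{jk}=2a_{ij}$, and Theorem~\ref{thm:main} applies.

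Now suppose $W\geq0$, and let $M$ be its largest entry. For each pair $k\leq l$, form the column $v$ with $v_i=u_i+w_{kl}/2$ for $i\in\{k,l\}$ and $v_i=u_i+M$ otherwise. Then $v_i+v_j\geq a_{ij}$ for all $i,j$, with equality at $(i,j)=(k,l)$. The matrix $B$ with these columns satisfies $A=B\odot B^T$.
\end{proof}

This factorization has $\binom{n+1}{2}$ columns. A longer argument in \cite{CC} reduces the number to $\max(n,\lfloor n^2/4\rfloor)$, which is best possible.

\end{document}
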